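\documentclass[a4paper,12pt]{article}
\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{condS}{Condition S}
\newtheorem*{condLP}{Condition LP}
\newtheorem*{condGPa}{Condition GP1$^*$}
\newtheorem*{condGPb}{Condition GP2$^*$}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\dir}{\mathsf{Dir}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sd}{{S^\dagger}}

\title{Necessary and sufficient conditions for posterior concentration with data-driven priors}
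\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Walker showed that a prior centered on a sieve maximum likelihood estimator gives a posterior with a prescribed concentration rate, provided that a global moment condition holds and, for adaptation, that the posterior is regularized by a power $\alpha<1$. We determine how much of this is needed. For every nonatomic data-dependent prior and every $\alpha\in(0,1]$, we find, within a factor of 18, the largest expected posterior tail mass over all likelihoods that meet the sieve and centering conditions. This yields necessary and sufficient replacements for the global condition in both of their theorems. It also shows that the ordinary posterior, with $\alpha=1$, adapts if the prior is centered in every model and the model weights are suitably summable. The resulting range of $\alpha$ is sharp, even for iid data. In the sparse normal means problem, we find the iterated-logarithm threshold in the weights that separates inconsistency of the ordinary posterior from the minimax rate.
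\end{abstract}

\section{Introduction}
\label{S:intro}

A prior that is centered on an estimator uses the data twice. The benefit is that conjugate, thin-tailed priors can then attain optimal rates in high-dimensional problems \citep{mw2014,mmw2017}. The danger is that the prior and the likelihood may both favor parameters that fit the noise. The general theory of such \emph{empirical priors}, due to \citet{mw2019}, has two safeguards against this. One is a moment condition on the prior density. The other, used when the complexity of the truth is unknown, is a regularization that discounts the likelihood. Two questions follow. What is the weakest condition on the prior that will do? And when can the regularization be dropped?

For data-free priors, the standard theory combines prior mass with tests \citep{barron1988,ggv2000,gv2007}, and prior mass alone is not enough \citep{bsw1999}. Tests can be avoided by tempering the likelihood \citep{wh2001,zhang2006,bpy2019}, or by making a power of the prior masses summable \citep{bc1991,wlp2007}. \citet{ka2024} sharpen the tempered bounds by means of mutual information. Priors with estimated hyperparameters are treated by \citet{drrs2018} and \citet{rs2017} under testing conditions, and their variational versions by \citet{ohn2026}. For signal-plus-noise models with projection structure, \citet{bn2019} give oracle inequalities for data-centered measures. To our knowledge, no necessary and sufficient condition on a general data-dependent prior has been given, nor an unregularized version of the adaptive theorem of \citet{mw2019} that is free of tests and of model structure.

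To fix notation, let $X^n$ have density $p_{\theta^\star}^n$, with no independence assumed, and write $\prob$ and $\E$ for probability and expectation under this density. Let $L_n(\theta)=p_\theta^n(X^n)$ and $R_n(\theta)=L_n(\theta)/L_n(\theta^\star)$. With $H^2(f,g)=1-\int (fg)^{1/2}$ and $x>0$, put
\[
A(x)=\{\theta: H^2(p_{\theta^\star}^n,p_\theta^n)\ge 1-e^{-x}\}=\{\theta:\E R_n(\theta)^{1/2}\le e^{-x}\}.
\]
A posterior $\Pi^n$ has \emph{rate} $\eps_n$ if $\E\,\Pi^n\{A(M^2n\eps_n^2)\}\to0$ for some constant $M$. The sieve $\Theta_n$ is a disjoint union of models $\Theta_{n,S}$, indexed by a finite set $\cS_n$, and it need not contain $\theta^\star$. The prior is $\Pi_n=\sum_S w_n(S)\Pi_{n,S}$, where the $w_n(S)$ are positive data-free probabilities. Each $\Pi_{n,S}$ has a data-dependent density $\pi_n$ on $\Theta_{n,S}$ with respect to a data-free $\sigma$-finite measure $\nu_n$. All functions of $(\theta,X^n)$ are jointly measurable. For such a function $f\ge0$ and $1\le p\le\infty$, write
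\[
\|f\|_{p,S}=\int_{\Theta_{n,S}}\|f(\theta)\|_{p}\,\nu_n(d\theta),
\]
where $\|\cdot\|_p$ is the norm of $L^p(\prob)$. The global condition of \citet{mw2019}, called GP1 for one model and GP2 for several, is
\begin{equation}
\label{eq:GP}
\sum_{S}w_n(S)\|\pi_n\|_{p,S}\lesssim e^{Kn\eps_n^2}\quad\text{for some $K$ and some $p>1$}.
\end{equation}
Given a sieve condition and a centering condition, their Theorem~1 obtains the rate $\eps_n$ for one model. Their Theorem~2 obtains it for several models, after regularization with a power $\alpha<1-p^{-1}$.

Our starting point is that centering has a second effect, besides keeping the posterior denominator large. It bounds the density of the posterior relative to the prior, and so acts as a truncation of the likelihood. On $A(x)$ the truncated likelihood obeys three moment bounds, and we show that these are essentially all that can be said about it. Duality then gives a functional of the prior alone that equals the worst-case posterior mass of $A(x)$, up to a universal factor (Theorem~\ref{thm:exact}). From it we obtain explicit necessary and sufficient replacements for GP1 and GP2 (Theorems~\ref{thm:known} and~\ref{thm:unknown}). The truncation also gives adaptation with $\alpha=1$ (Theorem~\ref{thm:range}), under a condition that is sharp for iid data (Theorem~\ref{thm:iid}).

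Several ingredients are borrowed. The use of H\"older's inequality to separate prior from likelihood is from \citet{mw2019}, and the use of fractional moments of $R_n$ is from \citet{wh2001}. The quantity $\log\|\pi_n\|_{p,S}$ is a multiple of the information of \citet{sibson1969}, and related change-of-measure bounds appear in \citet{dwork2015} and \citet{egi2021}. The duality between sums and intersections of normed spaces is classical \citep{bl1976}. Our least favorable likelihoods are in the spirit of the example of \citet{bsw1999}.

Section~\ref{S:eb} states the general results and Section~\ref{S:proofs} proves them. Section~\ref{S:examples} treats sparse normal means and mixtures of forecasts for dependent data, with details in the Appendix. Section~\ref{S:discuss} describes what is left open.

\section{Empirical priors and posterior concentration}
\label{S:eb}

\subsection{An exact bound}
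\label{SS:exact}

For $\alpha\in(0,1]$, the posterior is
\begin{equation}
\label{eq:post}
\Pi^n(A)=\frac1{D_n}\sum_{S}w_n(S)\int_{A\cap\Theta_{n,S}}R_n(\theta)^\alpha\,\pi_n(\theta)\,\nu_n(d\theta),
\end{equation}
where the normalizing constant $D_n$ is assumed finite; if $D_n=0$, then $\Pi^n$ is arbitrary. This is the ordinary posterior when $\alpha=1$, and the Type~I regularization of \citet{mw2019} when $\alpha<1$. Let $\hat R_S=\sup_{\Theta_{n,S}}R_n$. Their Type~II regularization replaces $R_n^\alpha$ in \eqref{eq:post} by $\hat R_S^{\alpha-1}R_n$, read as zero when $\hat R_S=0$. All upper bounds below hold for both types. Lower bounds refer to \eqref{eq:post} unless stated otherwise.

Fix a model $\Sd$, a number $r\ge0$, and numbers $\ell_S\in[0,\infty]$ with $\ell_\Sd<\infty$. They are data-free and may depend on $n$. Let $\cE_n$ be an event on which the following sieve and centering conditions hold.

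\begin{condS}
$\hat R_\Sd\ge e^{-r}$.
\end{condS}

\begin{condLP}
$D_n\ge w_n(S)\,e^{-\ell_S}\hat R_S^\alpha$ for every $S$ with $\ell_S<\infty$.
\end{condLP}

\begin{remark}
\label{re:conditions}
For either type and every $\alpha$, the inequality for $S$ in Condition~LP follows from
\begin{equation}
\label{eq:center}
\int L_n\,d\Pi_{n,S}\ge e^{-\ell_S}\sup_{\Theta_{n,S}}L_n .
\end{equation}
Conditions LP1 and LP2 of \citet{mw2019} ask that $\Pi_{n,\Sd}$ give mass at least $e^{-Cn\eps_n^2}$ to parameters whose likelihood is within a factor $e^{dn\eps_n^2}$ of the maximum. This gives \eqref{eq:center} for $\Sd$, with $\ell_\Sd=(C+d)n\eps_n^2$. They ask nothing of the other models, which corresponds to $\ell_S=\infty$. If $n\eps_n^2\to\infty$, then their Conditions S1 and S2 imply Condition~S with $r=2n\eps_n^2$, with probability tending to one, by Chebyshev's inequality.
\end{remark}

Put
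\[
z_n=w_n(\Sd)\,e^{-\ell_\Sd-\alpha r}\qquad\text{and}\qquad v_S=w_n(S)/z_n ,
\]
so that $D_n\ge z_n$ on $\cE_n$. Define three exponents, with $1/0=\infty$, by
\[
p_0=1,\qquad p_1=\frac1{1-\alpha},\qquad p_2=\frac1{(1-2\alpha)_+},
\]
and three costs by $a_{0,S}=e^{\ell_S}$, $a_{1,S}=v_S$ and
\[
a_{2,S}=\begin{cases}
v_S\,e^{-2\alpha x}, & \alpha\le\frac12,\\[1mm]
\min\bigl\{v_S\,e^{-2(1-\alpha)x},\; v_S^{\frac1{2\alpha}}\,e^{(1-\frac1{2\alpha})\ell_S-x}\bigr\}, & \alpha>\frac12.
\end{cases}
\]
The functional that governs concentration is the cost of the cheapest way to split the prior density into three pieces:
\begin{equation}
\label{eq:Psi}
\Psi_n(x)=\inf\Bigl\{\prob(\Omega^c)+\sum_{S}\sum_{j=0}^2a_{j,S}\|f_j\|_{p_j,S}\Bigr\}.
\end{equation}
The infimum is over events $\Omega$ determined by $X^n$ and nonnegative functions $f_j(\theta,X^n)$ such that $\pi_n1_\Omega\le f_0+f_1+f_2$ almost everywhere. We use the convention $\infty\cdot0=0$.

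Like \eqref{eq:GP}, the functional $\Psi_n$ involves the sampling distribution of the prior but not the likelihood. To compare conditions of this kind, call a problem \emph{compatible} with the given one if
\begin{itemize}
\item its data are $X^n$, with the same true distribution, possibly together with a variable $U$ that is independent of $X^n$ under the truth, and
\item its sieve is the same, and its prior is the same function of $X^n$.
\end{itemize}
The distributions indexed by the sieve are arbitrary. A condition such as \eqref{eq:GP} holds in all compatible problems or in none. We say that the prior \emph{guarantees} the rate $\eps_n$ if the posterior has this rate in every sequence of compatible problems for which Conditions~S and LP hold with probability tending to one. In this language, \citet{mw2019} give sufficient conditions for a prior to guarantee a rate.

\begin{thm}
\label{thm:exact}
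Let $\alpha\in(0,1]$ and $x>0$.
\begin{itemize}
\item[(a)] In every compatible problem,
\[ \E\,\Pi^n\{A(x)\}\le\prob(\cE_n^c)+\Psi_n(x). \]
\item[(b)] Suppose that $\nu_n$ is nonatomic and $e^{\ell_\Sd}\ge4$. For every $\delta>0$ there is a compatible problem with $\prob(\cE_n^c)\le\delta$ and
\[ \E\,\Pi^n\{A(x)\}\ge\tfrac1{18}\Psi_n(x)-\delta. \]
In this problem, on $\cE_n$, the prior $\Pi_{n,\Sd}$ gives mass at least $e^{-\ell_\Sd}$ to the maximizers of the likelihood in $\Theta_{n,\Sd}$. If $r=0$, then this model contains the truth.
\item[(c)] Under the assumptions of (b), the prior guarantees the rate $\eps_n$ if and only if $\Psi_n(M^2n\eps_n^2)\to0$ for some $M$.
\end{itemize}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof.exact}.
\end{proof}

The next two subsections make part (c) explicit in the two settings of \citet{mw2019}. In both we assume that
\begin{equation}
\label{eq:standing}
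n\eps_n^2\to\infty,\qquad \log(1/z_n)=O(n\eps_n^2),\qquad e^{\ell_\Sd}\ge4,\qquad \text{$\nu_n$ is nonatomic}.
\end{equation}
The first two hold under their conditions. The last two are used only for necessity.

\subsection{Known complexity}
\label{SS:known}

When the target rate is known, a single model suffices, and we take $\alpha=1$. Let $\bar\pi_n(\theta)=\E\pi_n(\theta)$ be the mean prior density. The random set
\[
\cB_K=\{\theta:\pi_n(\theta)>e^{Kn\eps_n^2}\,\bar\pi_n(\theta)\}
\]
consists of the parameters that the prior favors far more than it would for a typical data set. By Markov's inequality,
\begin{equation}
\label{eq:markov}
\prob(\theta\in\cB_K)\le e^{-Kn\eps_n^2}\quad\text{for every $\theta$}.
\end{equation}

\begin{condGPa}
For some $K>0$, $e^{\ell_\Sd}\,\Pi_{n,\Sd}(\cB_K)\to0$ in probability.
\end{condGPa}

\begin{thm}
\label{thm:known}
Let $\cS_n=\{\Sd\}$ and $\alpha=1$, and assume \eqref{eq:standing}. The prior guarantees the rate $\eps_n$ if and only if Condition~GP1$^*$ holds.
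\end{thm}

\begin{proof}
See Section~\ref{SS:proof.iff}.
\end{proof}

H\"older's inequality and \eqref{eq:markov} give $\E\,\Pi_{n,\Sd}(\cB_K)\le\|\pi_n\|_{p,\Sd}\,e^{-(1-1/p)Kn\eps_n^2}$. So GP1 implies GP1$^*$. The latter requires no moment of $\pi_n$ beyond the first.

\subsection{Unknown complexity}
\label{SS:unknown}

Now allow several models, but assume centering only in $\Sd$. The other models need a condition of their own.

\begin{condGPb}
There are $K>0$ and events $\Omega_n$ with $\prob(\Omega_n)\to1$ such that
\[
\sum_{S\ne\Sd}w_n(S)\,\bigl\|\pi_n1_{\cB_K}1_{\Omega_n}\bigr\|_{\frac1{1-\alpha},S}=o(z_n).
\]
\end{condGPb}

\begin{thm}
\label{thm:unknown}
Let $\ell_S=\infty$ for $S\ne\Sd$, and assume \eqref{eq:standing}.
\begin{itemize}
\item[(a)] For $\alpha\in(0,1)$, the prior guarantees the rate $\eps_n$ if and only if Conditions GP1$^*$ and GP2$^*$ hold.
\item[(b)] For $\alpha=1$, no prior guarantees the rate $\eps_n$ unless $1-w_n(\Sd)=o(z_n)$.
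\end{itemize}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof.iff}.
\end{proof}

Condition~GP2$^*$ is a uniform integrability condition at the exponent $p=1/(1-\alpha)$. By H\"older's inequality and \eqref{eq:markov}, both conditions in (a) follow from \eqref{eq:GP} with any larger $p$, that is, with $\alpha<1-p^{-1}$. This recovers Theorem~2 of \citet{mw2019}. Part (b) shows that no global condition can extend their theorem to $\alpha=1$, since the weights would have to identify $\Sd$ in advance. What is missing is centering in the other models. Their construction centers the prior in every model, although their theorem does not use this, and we use it next.

\subsection{Adaptation without regularization}
\label{SS:unreg}

When $\alpha=1$, we have $p_1=p_2=\infty$ and $a_{2,S}\le a_{1,S}$. The last two pieces in \eqref{eq:Psi} then merge into a data-free envelope $f\ge0$, and $\Psi_n(x)$ is the infimum over $\Omega$ and $f$ of
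\[
\prob(\Omega^c)+\sum_S\min\bigl\{v_S,(v_Se^{\ell_S})^{1/2}e^{-x}\bigr\}\int_{\Theta_{n,S}}f\,d\nu_n+\sum_Se^{\ell_S}\,\E\,1_\Omega\int_{\Theta_{n,S}}(\pi_n-f)_+\,d\nu_n .
\]
With Theorem~\ref{thm:exact}(c), this is a necessary and sufficient condition for the ordinary posterior. For applications it is convenient to have a version in terms of the norms in \eqref{eq:GP}. For $p\in(1,\infty]$ and $\tau\in(0,1]$, put
\[
\Gamma_n=\sum_Sw_n(S)^\tau\,e^{(1-\tau)\ell_S}\,\|\pi_n\|_{p,S}.
\]
For $\tau=1$ this is the sum in \eqref{eq:GP}.

\begin{thm}
\label{thm:range}
Let $\alpha,\tau\in(0,1]$ and $p\in(1,\infty]$.
\begin{itemize}
\item[(a)] If $\alpha\tau<1-p^{-1}$ then, with $\kappa=2\min\{\alpha\tau,\,1-p^{-1}-\alpha\tau\}$,
\begin{equation}
\label{eq:tail}
\E\,\Pi^n\{A(x)\}\le\prob(\cE_n^c)+z_n^{-\tau}\,\Gamma_n\,e^{-\kappa x}\quad\text{for all $x>0$}.
\end{equation}
In particular, the posterior has rate $\eps_n$ if $n\eps_n^2\to\infty$, $\prob(\cE_n)\to1$, and both $z_n^{-1}$ and $\Gamma_n$ are at most $e^{Kn\eps_n^2}$ for some $K$. The value $\alpha=1$ is allowed whenever $\tau<1-p^{-1}$.
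\item[(b)] If $\alpha\tau\ge1-p^{-1}$, then for every $n$ there is an iid problem with the truth in $\Theta_{n,\Sd}$, $\prob(\cE_n)=1$, $z_n\ge\frac18$ and $\Gamma_n\le32$, in which each $\Pi_{n,S}$ gives mass at least $\frac14$ to a maximum likelihood estimator in its model, and yet
\[
\E\,\Pi^n\{\theta:H^2(p_{\theta^\star},p_\theta)\ge1-e^{-1/2}\}\ge\tfrac1{33}
\]
for both types of regularization. Here $p_\theta$ is the density of one observation.
\end{itemize}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof.iid}.
\end{proof}

The bound \eqref{eq:tail} is unchanged if the weights are multiplied by a constant. Suppose that $\ell_S$, $\log\|\pi_n\|_{p,S}$ and the logarithm of the number of models of dimension $|S|$ are all at most a multiple of $|S|$. Then weights proportional to $e^{-B|S|}$, with $B$ large, give the oracle rate $n\eps_n^2=r+|\Sd|$ with no regularization. Part (b), with $\tau=1$, shows that under \eqref{eq:GP} itself the range $\alpha<1-p^{-1}$ cannot be enlarged, even to its endpoint.

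The problems in Theorem~\ref{thm:exact}(b) are not iid, and outside $\Sd$ they need not satisfy \eqref{eq:center}. If only the norms $\|\pi_n\|_{p,S}$ are known, then imposing these two restrictions gains at most a constant factor. Let $q$ be the H\"older conjugate of $p\in(1,\infty]$ and let $\sigma(t)=\max\{t,\,x+t/2\}$. Given numbers $G_S\ge1$, put
\[
F_S=\sup_{t\in\RR}\;\min\{v_Se^{\alpha t},\,e^{\ell_S}\}\,\min\{1,\,G_Se^{-\sigma(t)/q}\}.
\]

\begin{thm}
\label{thm:iid}
Fix $\alpha\in(0,1]$, $x>0$, $p$, the weights, $\Sd$, $r$, and the numbers $\ell_S$ and $G_S$.
\begin{itemize}
\item[(a)] If $\|\pi_n\|_{p,S}\le G_S$ for all $S$, then $\E\,\Pi^n\{A(x)\}\le\prob(\cE_n^c)+3\sum_SF_S$.
\item[(b)] Suppose that $G_S\ge4$ and $e^{\ell_S}\ge4$ for all $S$. For every $n$ there are an iid problem and a prior with $\|\pi_n\|_{p,S}\le G_S$, for which Condition~S and \eqref{eq:center} for all $S$ hold almost surely, and
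\[
\E\,\Pi^n\{A(x)\}\ge\tfrac1{33}\min\Bigl\{1,\sum_SF_S\Bigr\}.
\]
For Type~II regularization the same holds with the term $F_\Sd$ omitted.
\end{itemize}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof.iid}.
\end{proof}

\begin{remark}
If $\alpha q\ge1$ and $\ell_S<\infty$, the supremum in $F_S$ is attained where $v_Se^{\alpha t}=e^{\ell_S}$. For models so complex that this $t$ exceeds $2x$, we get $F_S=\min\{e^{\ell_S},\,v_S^\tau e^{(1-\tau)\ell_S}G_S\}$ with $\tau=1/(\alpha q)$. Thus all three factors in $\Gamma_n$ also appear in the lower bound.
\end{remark}

\section{Proofs}
\label{S:proofs}

We drop the subscript $n$ from $R_n$, $\pi_n$, $\nu_n$, $w_n$ and $z_n$. The conjugates of $p_0,p_1,p_2$ are
\[
q_0=\infty,\qquad q_1=1/\alpha,\qquad q_2=\max\{1,\,1/(2\alpha)\}.
\]
Since $\E R(\theta)\le1$, H\"older's inequality gives
\begin{equation}
\label{eq:moments}
\E R(\theta)^b\le e^{-2\min(b,1-b)x},\qquad\theta\in A(x),\quad 0<b\le1 .
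\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}}
\label{SS:proof.exact}

The first lemma gives the truncation and its three moment bounds. The second identifies $\Psi_n$ as the dual of these bounds. The third shows that any function obeying them can be imitated by a likelihood.

\begin{lem}
\label{lem:truncate}
For $\theta\in\Theta_{n,S}$, let $T(\theta)=\min\{v_SR(\theta)^\alpha,\,e^{\ell_S}\}$. On $\cE_n$, we have $\Pi^n(A)\le\int_AT\pi\,d\nu$ for every $A$. If $\theta\in A(x)\cap\Theta_{n,S}$, then $\|T(\theta)\|_{q_j}\le a_{j,S}$ for $j=0,1,2$.
\end{lem}

\begin{proof}
For either type, the density of $\Pi^n$ with respect to $\pi\,d\nu$ is at most $w(S)R^\alpha/D_n$ on $\Theta_{n,S}$. On $\cE_n$ this is at most $v_SR^\alpha$, because $D_n\ge z$, and at most $e^{\ell_S}$, by Condition~LP.

The bound for $j=0$ is immediate, and that for $j=1$ follows from $\E R\le1$. If $\alpha\le\frac12$, then $\|T\|_{q_2}\le v_S(\E R^{1/2})^{2\alpha}\le a_{2,S}$. If $\alpha>\frac12$, then $q_2=1$, and we apply \eqref{eq:moments} to each of the bounds $T\le v_SR^\alpha$ and $T\le(v_SR^\alpha)^{\frac1{2\alpha}}e^{(1-\frac1{2\alpha})\ell_S}$.
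\end{proof}

Let $\cH_j$ be the set of bounded functions $h(\theta,X^n)\ge0$ with $\|h(\theta)\|_{q_j}\le a_{j,S}$ for all $S$ and all $\theta\in\Theta_{n,S}$. Let $\cH=\cH_0\cap\cH_1\cap\cH_2$, and write $I(h)=\int_{\Theta_n}h\pi\,d\nu$.

\begin{lem}
\label{lem:dual}
$\sup_{h\in\cH}\E\min\{1,I(h)\}\ge\frac12\Psi_n(x)$.
\end{lem}

\begin{proof}
We use the following case of the minimax theorem of \citet{fan1953}. Let $\cG$ be a compact convex subset of a Hausdorff topological vector space and $\mathcal K$ a convex set. If $\Lambda:\cG\times\mathcal K\to\RR$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_{\cG}\sup_{\mathcal K}\Lambda=\sup_{\mathcal K}\min_{\cG}\Lambda$.

Let $Q$ be the finite measure $\pi\,d\nu\,d\prob$. Let $\cG$ consist of all $(g,g_0,g_1,g_2)\in L^2(\prob)\times L^2(Q)^3$ with values in $[0,1]$ such that $g_0+g_1+g_2=g$ holds $Q$-almost everywhere. This set is closed, bounded and convex, hence weakly compact. Take $\mathcal K=\cH_0\times\cH_1\times\cH_2$ and
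\[
\Lambda=\E(1-g)+\sum_{j}\int g_jh_j\,dQ .
\]
Then $\Lambda$ is affine in each argument and weakly continuous in the first.

Fix $(h_0,h_1,h_2)$ and let $h=\min_jh_j$, which belongs to $\cH$. The minimum over $\cG$ is attained by taking $g=1\{I(h)\le1\}$ and assigning it to an index at which $h_j$ is smallest. So the minimum equals $\E\min\{1,I(h)\}$.

Next, for any $f\ge0$,
\begin{equation}
\label{eq:converse}
\sup_{h\in\cH_j}\int\E(fh)\,d\nu=\sum_Sa_{j,S}\|f\|_{p_j,S}.
\end{equation}
This is H\"older's inequality and its converse. Measurable near-maximizers are as follows, with $f_{(k)}=\min(f,k)$ and $0/0=0$. If $p_j=1$, take $h=\min(a_{j,S},k)$. If $1<p_j<\infty$, take $h=a_{j,S}\{f_{(k)}/\|f_{(k)}(\theta)\|_{p_j}\}^{p_j-1}$. If $p_j=\infty$, take $h=a_{j,S}1_E/\prob(E)$, where $E=\{f(\theta)\ge(1-k^{-1})\|f_{(k)}(\theta)\|_\infty\}$. Truncating $h$ preserves its constraint, and monotone convergence gives \eqref{eq:converse}.

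Hence, for a fixed element of $\cG$,
\[
\sup_{\mathcal K}\Lambda=\E(1-g)+\sum_S\sum_ja_{j,S}\|g_j\pi\|_{p_j,S}.
\]
The choice $\Omega=\{g\ge\frac12\}$ and $f_j=2g_j\pi$ is allowed in \eqref{eq:Psi}, and $\prob(\Omega^c)\le2\E(1-g)$. So the last display is at least $\frac12\Psi_n(x)$, and the minimax theorem completes the proof.
\end{proof}

\begin{lem}
\label{lem:realize}
Under the assumptions of Theorem~\ref{thm:exact}(b), let $h\in\cH$ and $\delta>0$. There is a compatible problem with $\prob(\cE_n^c)\le\delta$ and
\[ \E\,\Pi^n\{A(x)\}\ge\tfrac19\E\min\{1,I(h)\}-\delta, \]
which has the two further properties stated in Theorem~\ref{thm:exact}(b).
\end{lem}

\begin{proof}
Any function $R(\theta,X^n,U)\ge0$ with $\E R(\theta)\le1$ is the likelihood ratio of a compatible problem. Indeed, let the distribution indexed by $\theta$ have density $R(\theta)$ with respect to the true distribution, and put its remaining mass on an extra sample point. So it suffices to construct $R$. After changing $h$ on a null set, we may assume that $h\le e^{\ell_S}$ everywhere on $\Theta_{n,S}$.

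\emph{Step 1: the likelihood.} Partition each model into finitely many cells $C$, and let $U=(U_C)$ have independent uniform components on $(0,1)$. Some cells of $\Theta_{n,\Sd}$ will be \emph{marked}. Put $k_S=0$ if $\alpha\le\frac12$, and $k_S=\min\{v_Se^{2\alpha x},e^{\ell_S}\}$ if $\alpha>\frac12$. For $\theta\in C\subseteq\Theta_{n,S}$, let $\bar h=\max(h,k_S)$ and
\[
R=(\tilde h/v_S)^{1/\alpha},\qquad
\tilde h=\begin{cases}
e^{\ell_\Sd}, & \text{$C$ marked},\\
\bar h\,1\{2U_C\bar h\le h\}, & \text{$C$ unmarked}.
\end{cases}
\]
The function $\tilde h$ is bounded, uniformly over partitions, and $\tilde h\le e^{\ell_S}$ on $\Theta_{n,S}$. On marked cells $R=e^{-r}$, and no parameter in $\Theta_{n,\Sd}$ has a larger likelihood ratio.

On unmarked cells, $\E(\tilde h^b\mid X^n)=\frac12h\bar h^{b-1}$ for $b>0$, read as zero if $h=0$. If $\alpha\le\frac12$, then $\bar h=h$, and the constraints defining $\cH_1$ and $\cH_2$ give $\E R\le1$ and $\E R^{1/2}\le e^{-x}$. If $\alpha>\frac12$, then
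\[ \E h\le a_{2,S}=e^{-x}v_S^{\frac1{2\alpha}}k_S^{1-\frac1{2\alpha}}, \]
and therefore
\begin{align*}
\E R^{1/2}&\le\tfrac12v_S^{-\frac1{2\alpha}}k_S^{\frac1{2\alpha}-1}\,\E h\le e^{-x},\\
\E R&\le\tfrac12v_S^{-\frac1\alpha}\bigl(\E h^{\frac1\alpha}+k_S^{\frac1\alpha-1}\E h\bigr)\le\tfrac12\bigl\{1+e^{-x}(k_S/v_S)^{\frac1{2\alpha}}\bigr\}\le1 .
\end{align*}
So $R$ is a likelihood ratio, and every unmarked cell lies in $A(x)$.

\emph{Step 2: the cells and marks.} Write $D_n/z=\int\tilde h\pi\,d\nu=N_0+N_1$, where $N_0$ comes from the marked cells and $N_1$ from the others. For the moment, mark each cell of $\Theta_{n,\Sd}$ independently with probability $2e^{-\ell_\Sd}\le\frac12$. Given $X^n$, both $N_0$ and $N_1$ are sums of independent terms, with
\[ \E(N_0\mid X^n)=2\qquad\text{and}\qquad\E(N_1\mid X^n)\ge\tfrac14I(h). \]
Their conditional variances are at most $\max_C\int_C\pi\,d\nu$ times a constant that does not depend on the partition.

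Let $\nu'$ be a finite measure equivalent to $\nu$. It is nonatomic, so there are partitions with $\max_C\nu'(C)\to0$. Along them $\max_C\int_C\pi\,d\nu\to0$ for every $X^n$, by absolute continuity. Fix $\eta\in(0,1)$. By Chebyshev's inequality and bounded convergence, for a fine enough partition the event
\[
\cE_n=\{|N_0-2|\le\eta,\;N_1\ge\tfrac14I(h)-\eta\}
\]
has probability at least $1-\eta$. By averaging, the same is true for some deterministic choice of marks, which we now fix.

\emph{Step 3: the conclusion.} On $\cE_n$ we have $N_0\ge1$, so the marked cells have $\Pi_{n,\Sd}$-mass at least $e^{-\ell_\Sd}$. This gives Condition~S and the two further properties. Also $D_n\ge z$, while $\tilde h\le e^{\ell_S}$ means that $w(S)e^{-\ell_S}\hat R_S^\alpha\le z$. This gives Condition~LP. Finally, $\Pi^n\{A(x)\}\ge N_1/(N_0+N_1)$. On $\cE_n$ this ratio is at least $I(h)/\{8+I(h)\}\ge\frac19\min\{1,I(h)\}$, up to an error that tends to zero uniformly as $\eta\to0$. Take $\eta$ small.
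\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For any $\Omega$ and $f_j$ allowed in \eqref{eq:Psi}, Lemma~\ref{lem:truncate} gives
\[
\E\,\Pi^n\{A(x)\}\le\prob(\cE_n^c)+\prob(\Omega^c)+\sum_j\int_{A(x)}\E(Tf_j)\,d\nu .
\]
On $A(x)\cap\Theta_{n,S}$ we have $\E(Tf_j)\le a_{j,S}\|f_j(\theta)\|_{p_j}$ by H\"older's inequality, which proves (a). Part (b) follows from Lemmas~\ref{lem:dual} and~\ref{lem:realize}.

Sufficiency in (c) follows from (a). Conversely, suppose that $\limsup_n\Psi_n(M^2n\eps_n^2)>0$ for every positive integer $M$. Choose disjoint infinite sets of sample sizes, one for each $M$, along which $\Psi_n(M^2n\eps_n^2)$ stays away from zero. For $n$ in the $M$th set, use the problem in (b) with $x=M^2n\eps_n^2$ and $\delta=1/n$. For other $n$, use it with $x=1$ and $\delta=1/n$. In this sequence $\prob(\cE_n)\to1$, but the rate fails for every $M$.
\end{proof}

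\subsection{Proofs of Theorems~\ref{thm:known} and~\ref{thm:unknown}}
\label{SS:proof.iff}

We prove Theorem~\ref{thm:known} and Theorem~\ref{thm:unknown}(a) together, using Theorem~\ref{thm:exact}(c). Put $t=n\eps_n^2$ and $x=M^2t$. Let $b=1$ in the first case and $b=2\min(\alpha,1-\alpha)$ in the second. In both cases $a_{2,S}\le v_Se^{-bx}$, with equality for $S\ne\Sd$. Also $\ell_\Sd=O(t)$, by \eqref{eq:standing}.

\emph{Sufficiency.} Both conditions weaken as $K$ grows, so we may use the same $K$ in each. Choose $\delta_n\to0$ and events $\Omega$ of probability tending to one on which $e^{\ell_\Sd}\Pi_{n,\Sd}(\cB_K)\le\delta_n$. In the second case, intersect them with the events in GP2$^*$. Take $f_2=e^{Kt}\bar\pi_n$. Assign the remainder $\pi1_{\cB_K}1_\Omega$ to $f_0$ on $\Theta_{n,\Sd}$, and to $f_1$ on the other models. Then
\[
\Psi_n(x)\le\prob(\Omega^c)+\delta_n+o(1)+z^{-1}e^{(K-bM^2)t},
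\]
which tends to zero for large $M$.

\emph{Necessity.} Choose $M$, $\Omega$ and $f_j$ for which the expression in \eqref{eq:Psi} tends to zero. Since $v_\Sd\ge1$, both $a_{1,\Sd}$ and $a_{2,\Sd}$ are at least $e^{-x}$. Since $1/q_1$ and $1/q_2$ are at least $\alpha$, H\"older's inequality and \eqref{eq:markov} give
\begin{align*}
e^{\ell_\Sd}\,\E\{1_\Omega\Pi_{n,\Sd}(\cB_K)\}
&\le e^{\ell_\Sd}\|f_0\|_{1,\Sd}+e^{\ell_\Sd-\alpha Kt}\bigl(\|f_1\|_{p_1,\Sd}+\|f_2\|_{p_2,\Sd}\bigr)\\
&\le o(1)\,\bigl(1+e^{\ell_\Sd+x-\alpha Kt}\bigr).
\end{align*}
For large $K$ this proves GP1$^*$. In the other models $a_{0,S}=\infty$, so $f_0=0$ almost everywhere. As $p_1^{-1}-p_2^{-1}=b/2$, the same argument gives
\[
\sum_{S\ne\Sd}v_S\|\pi1_{\cB_K}1_\Omega\|_{p_1,S}\le\sum_{S\ne\Sd}v_S\bigl(\|f_1\|_{p_1,S}+e^{-bKt/2}\|f_2\|_{p_2,S}\bigr).
\]
The right side tends to zero if $K\ge2M^2$, which proves GP2$^*$.

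For Theorem~\ref{thm:unknown}(b), let $\alpha=1$ and $S\ne\Sd$. Then $a_{1,S}=a_{2,S}=v_S$, and a splitting of finite cost has $f_0=0$ almost everywhere on $\Theta_{n,S}$. So $\|f_1\|_{\infty,S}+\|f_2\|_{\infty,S}\ge\|\pi1_\Omega\|_{1,S}=\prob(\Omega)$. It follows that $\Psi_n(x)\ge\min\{1,(1-w(\Sd))/z\}$ for every $x$, and Theorem~\ref{thm:exact}(c) applies. \qed

\subsection{Proofs of Theorems~\ref{thm:range} and~\ref{thm:iid}}
\label{SS:proof.iid}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The definition of $F_S$, with $t=\log R$, gives
\[
T\le F_S\bigl\{1+G_S^{-1}(R+e^xR^{1/2})^{1/q}\bigr\}\quad\text{on $\Theta_{n,S}$}.
\]
On $A(x)$ we have $\E(R+e^xR^{1/2})\le2$. By H\"older's inequality, the contribution of model $S$ to $\E\int_{A(x)}T\pi\,d\nu$ is at most $3F_S$. Lemma~\ref{lem:truncate} now gives (a).

For (b), note that the expression defining $F_S$ is nondecreasing for $t\le-2x$. So there is $t_S\ge-2x$ at which it is at least $\frac12\min(1,F_S)$. Put
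\[
\psi_S=\min\{v_Se^{\alpha t_S},e^{\ell_S}\},\quad\rho_S=e^{-\sigma(t_S)},\quad m_S=\min\Bigl\{\frac12,\frac1{\psi_S}\Bigr\},\quad J_S=\Bigl\lfloor\frac{G_S}{2m_S\rho_S^{1/p}}\Bigr\rfloor .
\]
Then $\rho_S\le1$, $m_S\ge e^{-\ell_S}$ and $J_S\rho_S\ge G_S\rho_S^{1/q}/(4m_S)$.

Let the observations be iid uniform on a unit cube with coordinates $y_{S,j}$, for $S\in\cS_n$ and $j\le J_S$. We specify each density on the cube, and put its remaining mass on an extra point. Model $S$ contains the $J_S$ densities
\[ e^{t_S/n}\,1\{y_{S,j}\le\rho_S^{1/n}\},\qquad j\le J_S, \]
and a \emph{filler} with constant density $e^{-(2x+r)/n}$. Model $\Sd$ also contains a parameter $\theta^\dagger$ with constant density $e^{-r/n}$. Let $\nu$ be counting measure.

Call $(S,j)$ \emph{active} if its likelihood is positive. These events are independent and have probabilities $\rho_S$, and an active parameter has $R=e^{t_S}$. Since $\rho_Se^{t_S}\le1$, the densities have mass at most one on the cube. Since $\rho_Se^{t_S/2}\le e^{-x}$, all parameters except possibly $\theta^\dagger$ lie in $A(x)$.

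The prior $\Pi_{n,S}$ gives mass $m_S$ to the first active parameter in model $S$, if there is one. It gives mass $e^{-\ell_\Sd}$ to $\theta^\dagger$ if $S=\Sd$, and the rest to the filler. The filler has the smallest positive likelihood. So some maximizer of the likelihood in model $S$ always has mass at least $e^{-\ell_S}$, which gives \eqref{eq:center}. Condition~S holds because of $\theta^\dagger$, and $\|\pi\|_{p,S}\le J_Sm_S\rho_S^{1/p}+2\le G_S$.

Let $Y_S=\psi_Sm_S$ if model $S$ has an active parameter, and $Y_S=0$ otherwise. The $Y_S$ are independent and lie in $[0,1]$. Using $1-(1-\rho)^J\ge\frac12\min(1,J\rho)$, we get
\[
\E Y_S\ge\tfrac12\min\bigl\{1,\;\tfrac12\psi_S,\;\tfrac14\psi_SG_S\rho_S^{1/q}\bigr\}\ge\tfrac1{16}\min(1,F_S).
\]
Let $N=\sum_SY_S$ and $\mu=\E N$. The parameter $\theta^\dagger$ contributes $1$ to $D_n/z$, and the active parameters contribute at least $N$. By the Cauchy--Schwarz inequality and the bound $\E N^2\le\mu^2+\mu$,
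\[
\E\,\Pi^n\{A(x)\}\ge\E\frac N{1+N}\ge\frac{\mu^2}{\E\{N(1+N)\}}\ge\frac\mu{2+\mu}\ge\frac1{33}\min\Bigl\{1,\sum_SF_S\Bigr\}.
\]
Under Type~II regularization, $\theta^\dagger$ contributes at most $1$, and the active parameters outside $\Sd$ contribute as before. So the argument applies with $Y_\Sd$ omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We have $T\le v_S^\tau e^{(1-\tau)\ell_S}R^{\alpha\tau}$ on $\Theta_{n,S}$. In (a), $\alpha\tau q<1$, so \eqref{eq:moments} gives $\|T(\theta)\|_q\le v_S^\tau e^{(1-\tau)\ell_S}e^{-\kappa x}$ on $A(x)$. Now \eqref{eq:tail} follows from Lemma~\ref{lem:truncate} and H\"older's inequality.

For (b), use the preceding construction with two models $\Sd$ and $S$, and with
\[
w(S)=\tfrac12e^{-\alpha n},\quad e^{\ell_\Sd}=e^{\ell_S}=G_\Sd=4,\quad G_S=4e^{n/q},\quad r=0,\quad x=n/2 .
\]
Then $\frac18\le z\le\frac14$, and $\Gamma_n\le16+16e^{n(1/q-\alpha\tau)}\le32$. Taking $t=n$ shows that $F_S\ge1$. Finally, for iid data, $A(n/2)=\{\theta:H^2(p_{\theta^\star},p_\theta)\ge1-e^{-1/2}\}$.
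\end{proof}

\section{Examples}
\label{S:examples}

Both examples concern the ordinary posterior, with $\alpha=1$.

\subsection{Sparse normal means}
\label{SS:mean}

Let $X\sim\nm_n(\theta^\star,I_n)$, so that $A(x)=\{\theta:\|\theta-\theta^\star\|^2\ge8x\}$. Model $S\subseteq\{1,\dots,n\}$ consists of the vectors that vanish off $S$. As in \citet[Section~4.4]{mw2019}, take $\theta_S\mid S\sim\nm_{|S|}(X_S,\gamma^{-1}I)$ for a fixed $\gamma>0$. Gaussian integration shows that \eqref{eq:center} holds with equality and that
\begin{equation}
\label{eq:gauss}
\ell_S=\tfrac12|S|\log(1+\gamma^{-1}),\qquad\|\pi_n\|_{p,S}=(1+\gamma p)^{(1-1/p)|S|/2}.
\end{equation}
For weights proportional to $\binom n{|S|}^{-a}e^{-B|S|}$ with $a>1$, Theorem~\ref{thm:range} applies with $\tau=1/a$ and with $p$ and $B$ large. This agrees with the known results for heavily penalized projection models \citep{bn2019}.

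The weights of \citet{mw2019} are at the critical value $a=1$, where the support is uniform given its size. To resolve this case, let $\lambda_s=\log(en/s)$ and take $w_n(S)\propto W_{|S|}$, where $W_0=1$ and
\[
W_s=\binom ns^{-1}\exp\{-\xi s\log\lambda_s-Bs\},\qquad\xi,B\ge0 .
\]
Their prior with a geometric distribution for $|S|$ has $\xi=0$.

\begin{prop}
\label{prop:mean}
Let $\theta^\star$ have at most $s^\star$ nonzero entries, where $s^\star\to\infty$ and $s^\star=o(n)$.
\begin{itemize}
\item[(a)] If $\xi\ge\frac12$ and $B\ge9+2\xi$, then there is $M$ such that
\[ \E\,\Pi^n\{\|\theta-\theta^\star\|^2\ge Ms^\star\log(n/s^\star)\}\to0 . \]
\item[(b)] If $\xi<\frac12$, then for every $B$ there is $c>0$ such that
\[ \E\,\Pi^n\{\|\theta-\theta^\star\|^2\ge cn\}\to1 . \]
\end{itemize}
Both limits are uniform in $\theta^\star$.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

The rate in (a) is minimax \citep{donoho1992}. Thus regularization is indispensable for the prior with $\xi=0$, and the extra factor $\lambda_s^{-s/2}$ in the weights is enough to replace it. Thresholds of this kind for penalized model selectors are studied by \citet{bm2007} and \citet{wz2013}. The calculation here differs because a posterior sums over models instead of maximizing.

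\subsection{Mixtures of forecasts for dependent data}
\label{SS:forecast}

Let $f_j(x_i\mid x_1,\dots,x_{i-1})$, for $j=1,\dots,m$, be arbitrary conditional densities, which may depend on $i$. For $\theta$ in the probability simplex, let
\[
p_\theta^n(x^n)=\prod_{i=1}^n\sum_{j=1}^m\theta_jf_j(x_i\mid x_1,\dots,x_{i-1}).
\]
For a nonempty $S\subseteq\{1,\dots,m\}$, model $S$ consists of the $\theta$ supported on $S$. Let $\hat\theta_S$ be a maximum likelihood estimator in this model. We use a Dirichlet prior of the form proposed by \citet{mw2019} for mixture weights, and take
\[
\Pi_{n,S}=\dir(1+n\hat\theta_{S,j}:j\in S),\qquad w_n(S)\propto\Bigl\{\binom m{|S|}e^{2|S|}(n+1)^{|S|}\Bigr\}^{-2}.
\]
We assume no stationarity, mixing or bounds on the densities, and construct no tests.

\begin{prop}
\label{prop:forecast}
For every true density, every model $\Sd$ of size $s$, and all $r,y\ge0$,
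\[
\E\,\Pi^n\Bigl\{A\Bigl(\frac r2+\log\binom ms+s\log(n+1)+3s+y\Bigr)\Bigr\}\le\prob(\hat R_\Sd<e^{-r})+e^{-y}.
\]
In particular, if the truth is a mixture of $s$ of the forecasts, then the posterior has the rate given by $n\eps_n^2=s\log(mn)$, without knowledge of $s$.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\section{Conclusion}
\label{S:discuss}

The rate that an empirical prior guarantees is determined by the functional $\Psi_n$, for the ordinary posterior and for all its tempered versions. If centering is known only in the oracle model, then regularization is unavoidable, and the right global condition is uniform integrability at the exponent $1/(1-\alpha)$. If the prior is centered in every model, then smaller model weights can take the place of regularization.

Two limitations should be kept in mind. First, necessity refers to conditions on the prior that must work for all compatible likelihoods. A particular likelihood may allow more, and the proof of Proposition~\ref{prop:mean}(a) does use independence of the coordinates. Second, for iid data we have found the worst case given the norms $\|\pi_n\|_{p,S}$, but not the worst case for each individual prior. We leave the latter question open.

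\appendix
\section{Details for the examples}

\subsection{Proof of Proposition~\ref{prop:mean}}

Let $S^\star$ be a set of size $s^\star$ that contains the support of $\theta^\star$, and let $c_\gamma=\{\gamma/(1+\gamma)\}^{1/2}<1$. The posterior is given by
\begin{equation}
\label{eq:mean.post}
\Pi^n(S)\propto W_{|S|}\,c_\gamma^{|S|}\,e^{\|X_S\|^2/2},\qquad\theta_S\mid S\sim\nm_{|S|}\bigl(X_S,(1+\gamma)^{-1}I\bigr).
\end{equation}

\emph{Part (a).} We first bound the number of false inclusions. Let $j\le s^\star\le k$, with $j+k\le n$ and $s^\star\le n/2$. Then
\[
\frac{\binom nj}{\binom n{j+k}}=\frac{\binom{j+k}k}{\binom{n-j}k}\le\Bigl(\frac{8k}n\Bigr)^k=(8e\,e^{-\lambda_k})^k .
\]
Also $\lambda_{j+k}\ge\lambda_k/2$ and, for $j\ge1$, $(\lambda_j/\lambda_{j+k})^j\le(1+k/j)^j\le e^k$. Therefore
\begin{equation}
\label{eq:ratio}
W_{j+k}/W_j\le\bigl\{8e\,(2e)^\xi\,e^{-B}\,e^{-\lambda_k}\lambda_k^{-\xi}\bigr\}^k .
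\end{equation}
Let $V_k$ be the sum of $e^{\|X_J\|^2/2}$ over the sets $J$ of size $k$ that are disjoint from $S^\star$. With $b=1-1/(2\lambda_k)$, subadditivity of $u\mapsto u^b$ gives
\[
\E V_k^b\le\binom nk(1-b)^{-k/2}\le\{e^{\lambda_k}(2\lambda_k)^{1/2}\}^k .
\]
Since $1/b\le1+1/\lambda_k$ and $\lambda_k\ge1$, Markov's inequality shows that, with probability at least $1-e^{-k}$,
\begin{equation}
\label{eq:Vk}
V_k\le\{e^{\lambda_k+1}(2\lambda_k)^{1/2}\}^{k/b}\le\{e^4e^{\lambda_k}\lambda_k^{1/2}\}^k .
\end{equation}
Compare each $S$ with $S\cap S^\star$ in \eqref{eq:mean.post}. When \eqref{eq:Vk} holds, \eqref{eq:ratio} gives
\[
\Pi^n(|S\setminus S^\star|=k)\le V_k\max_{j\le s^\star}\frac{W_{j+k}}{W_j}\le\bigl\{8e^5(2e)^\xi e^{-B}\lambda_k^{1/2-\xi}\bigr\}^k\le e^{-k}.
\]
Summing over $s^\star\le k\le n-s^\star$ shows that $\E\,\Pi^n(|S|>2s^\star)\to0$.

Conditionally on $|S|\le2s^\star$, the posterior is the one for the reduced collection of models, which has at most $e^{2s^\star\lambda_{s^\star}}$ members. Apply \eqref{eq:tail} to it, with $\Sd=S^\star$, $r=0$, $p=2$ and $\tau=\frac14$. Here $\prob(\cE_n)=1$. By \eqref{eq:gauss}, $W_s\le1$ and $\log(1/W_{s^\star})=O(s^\star\lambda_{s^\star})$, we have $z_n^{-\tau}\Gamma_n\le e^{O(s^\star\lambda_{s^\star})}$. Taking $x$ to be a large multiple of $s^\star\lambda_{s^\star}$ proves (a).

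\emph{Part (b).} Fix $\eta\in(0,1)$, and put $L=\log(e/\eta)$ and $C=e^{B+1}/c_\gamma$. For $s\ge1$ and $u=\eta n/s$, we have $\lambda_s=L+\log u\le L(1+u)$. As $\xi<1$,
\[
\frac{\eta^s}{W_sc_\gamma^s}\le(Cu\lambda_s^\xi)^s\le\{CL^\xi u\,(1+u)\}^s\le e^{n\chi},\qquad\chi=\eta(CL^\xi+1).
\]
The final bound also holds for $s=0$. Divide the unnormalized masses in \eqref{eq:mean.post} by $e^{\|X_{S^\star}\|^2/2}$. The sets $S\supseteq S^\star$ alone then have total mass at least
\[
e^{-n\chi}\,\eta^{s^\star}\prod_{i\notin S^\star}(1+\eta e^{X_i^2/2})=\exp\{n(\phi-\chi+o_\prob(1))\},
\]
by the law of large numbers, where $\phi=\E\log(1+\eta e^{Z^2/2})$ and $Z\sim\nm(0,1)$. Restrict this expectation to $\eta e^{Z^2/2}\le1$ and use $\log(1+y)\ge y/2$ on $[0,1]$. This gives
\[ \phi\ge\eta\{\pi^{-1}\log(1/\eta)\}^{1/2}. \]
Since $\xi<\frac12$, we can fix $\eta$ so small that $c_0=\phi-\chi>0$.

On the same scale, the sets with $|S|\le\delta n$ have total mass at most
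\[
(n+1)\exp\Bigl\{\tfrac12\delta nb+\tfrac12\sum_{i\notin S^\star}(X_i^2-b)_+\Bigr\}
\]
for any $b>0$, because $\binom nsW_s\le1$. Choose $b$ with $\E(Z^2-b)_+\le c_0/2$, and then $\delta=c_0/(2b)$. The last display is then at most $\exp\{n(c_0/2+o_\prob(1))\}$. Hence $\Pi^n(|S|\le\delta n)\to0$ in probability. Given $S$ and $X$, the variable $(1+\gamma)\|\theta-\theta^\star\|^2$ is stochastically larger than a chi-square variable with $|S|$ degrees of freedom. So (b) holds with $c=\delta/\{2(1+\gamma)\}$. None of the bounds depends on the values of $\theta^\star$, which gives the uniformity. \qed

\subsection{Proof of Proposition~\ref{prop:forecast}}

Fix $S$ of size $k$, and write $\hat\theta=\hat\theta_S$ and $f_{ij}=f_j(X_i\mid X_1,\dots,X_{i-1})$. We first show that \eqref{eq:center} holds with $\ell_S=k$. We may assume that $L_n(\hat\theta)>0$. Let $u_{ij}=\hat\theta_jf_{ij}/\sum_l\hat\theta_lf_{il}$. The first-order conditions for a maximum give $\sum_iu_{ij}=n\hat\theta_j$. So Jensen's inequality, used as in the EM algorithm, yields
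\[
\log\frac{L_n(\theta)}{L_n(\hat\theta)}\ge\sum_i\log\sum_{j:\hat\theta_j>0}u_{ij}\frac{\theta_j}{\hat\theta_j}\ge n\sum_{j:\hat\theta_j>0}\hat\theta_j\log\frac{\theta_j}{\hat\theta_j}.
\]
The digamma function $\psi$ satisfies $\psi(y)\le\log y\le\psi(y+1)$, so
\[
\int\log\theta_j\,d\Pi_{n,S}=\psi(1+n\hat\theta_j)-\psi(n+k)\ge\log\frac{n\hat\theta_j}{n+k}.
\]
Another application of Jensen's inequality gives
\[ \int L_n\,d\Pi_{n,S}\ge(1+k/n)^{-n}L_n(\hat\theta)\ge e^{-k}L_n(\hat\theta). \]

Next we bound the prior density. Let the $Y_j$ be independent standard exponential variables, and let $\theta$ be in the interior of the simplex. Then $Y=\min_jY_j/\theta_j$ is also standard exponential, and
\[
\prod_j\Gamma(1+n\hat\theta_j)=\E_Y\prod_jY_j^{n\hat\theta_j}\ge\E_Y(Y^n)\prod_j\theta_j^{n\hat\theta_j}=n!\,\prod_j\theta_j^{n\hat\theta_j}.
\]
So the Dirichlet density is at most $(n+k-1)!/n!$. The simplex has volume $1/(k-1)!$, and therefore $\|\pi_n\|_{\infty,S}\le\binom{n+k-1}{k-1}\le(n+1)^k$.

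Apply \eqref{eq:tail} with $\alpha=1$, $p=\infty$ and $\tau=\frac12$, so that $\kappa=1$. Condition~LP always holds, and
\[
z_n^{-1/2}\,\Gamma_n\le\binom ms(n+1)^s\,e^{5s/2+r/2}\sum_{k\ge1}e^{-3k/2}\le\binom ms(n+1)^s\,e^{3s+r/2}.
\]
This proves the inequality. For the last claim, take $\Sd$ to be the true support, $r=0$ and $y=\log n$. \qed

\end{document}
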